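\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sVect}{sVect}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
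\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\hyp}[1]{\begin{center}\fbox{\parbox{0.8\textwidth}{\textbf{Hypothesis.} \emph{#1}}}\end{center}}

\title[Levels and signs of modular data]{Levels and signs of the modular data of braided pivotal fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S$ be a symmetric unitary matrix with a marked row $0$ whose entries are non-zero, and let $T$ be an invertible diagonal matrix. Suppose that $S^4=\Id$, that $S^2$ commutes with $T$ and that $(ST)^3$ is scalar. The pair $(S,T)$ is an \emph{$\NN$-modular datum}, respectively a \emph{$\ZZ$-modular datum}, if all the Verlinde numbers
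\[
  \sum_{l}\frac{S_{i,l}S_{j,l}\overline{S_{k,l}}}{S_{0,l}}
\]
lie in $\NN$, respectively in $\ZZ$.

Data of the first kind are produced by modular categories. Negative Verlinde numbers occur for Malle's Fourier matrices of complex reflection groups \cite{Mal}, which Bonnaf\'e and Rouquier categorified in the cyclic case \cite{BR}. Lacabanne found a general source of such data \cite[Theorem 3.7, Corollary 3.8]{Lac}: a braided pivotal fusion category yields a $\ZZ$-modular datum, and so a projective representation of $SL_2(\ZZ)$, provided that its symmetric center is $\sVect$ and that the odd simple object $\e$ of $\sVect$ has dimension $-1$.

We remove both hypotheses and strengthen the conclusion. Let $\cC$ be any braided pivotal fusion category over $\CC$. Let $N$ be the order of its twist and $m$ the order of the twist on the symmetric center, and write $\zeta_n=e^{2\pi i/n}$. We attach to $\cC$ two matrices $\bS$ and $\bT$, which are those of \cite{Lac} in the slightly degenerate case, and prove the following.
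\begin{enumerate}
\item[(A)] The symmetric matrix $\bS$ is unitary up to a scalar, and its Verlinde numbers lie in $\ZZ[\zeta_m]$. The matrices $\bT\bS\bT$ and $\bT^m$ define a Galois equivariant projective representation of the congruence subgroup $\Gamma^1(m)$, whose kernel is again a congruence subgroup. Its level is exactly $N$, unless $m$ is even and an entry of $\bS$ lies outside $\QQ(\zeta_N)$, in which case it is exactly $2N$ (Proposition \ref{prop:verlinde}, Theorem \ref{thm:main}).
\item[(B)] If $m=1$, one obtains a $\ZZ$-modular datum. Changes of signs turn it into an $\NN$-modular datum for all such categories with twist of order $N$ if and only if $N$ is odd or $N=2$ (Theorem \ref{thm:sharp}). The main point is that a slightly degenerate category whose twist has odd order is the product of $\sVect$ and a nondegenerate category (Theorem \ref{thm:odd}).
\end{enumerate}
The categories in Lacabanne's theorem have $m=1$. Hence the representations he constructed factor through $SL_2(\ZZ/N\ZZ)$. This does not follow from the axioms of a $\ZZ$-modular datum.

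The earlier congruence theorems known to us assume that the pivotal structure is spherical, which excludes the examples of \cite{Lac} with negative Verlinde numbers. For modular categories, the congruence property is due to Ng and Schauenburg \cite{NS} and the Galois symmetry to Dong, Lin and Ng \cite{DLN}. We use both. Bonderson, Rowell, Wang and Zhang \cite{BRWZ} treated unitary slightly degenerate categories, for which $m=2$, assuming the existence of a minimal modular extension, later constructed in \cite{JFR}. They left the exact level open. Yu \cite[Theorem 3.8]{Yu} treated spherical slightly degenerate categories, with a bound on the level equal to four times the order of the twist of the Drinfeld center. Our passage through the center follows \cite{NS,Yu}.

Statement (B) bears on a question of Brugui\`eres, recorded in \cite[Section 1]{BRWZ}: is there a \emph{spherical} slightly degenerate category with $\dim(\e)=-1$ which does not split off $\sVect$? We show that there is none with twist of odd order. We do not settle the question in general, and we prove that it is equivalent to the problem of finding a braided fusion category with no spherical structure.

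In Section \ref{sec:matrices} we define $\bS$ and $\bT$ and establish the Verlinde formula. The congruence representation and its level are the subject of Section \ref{sec:cong}, and the splitting theorem is proved in Section \ref{sec:signs}. In Section \ref{sec:BR}, the category of Bonnaf\'e and Rouquier shows that its range is optimal.

\section{The matrices of a braided pivotal fusion category}
\label{sec:matrices}

We follow the conventions of \cite[Section 2]{Lac}, and refer to \cite{EGNO} for generalities.

\hyp{Throughout, $\cC$ is a braided pivotal fusion category over $\CC$, with braiding $c$ and with twist $\theta$ given by the pivotal structure.}

\subsection{Dimensions and gradings}

Write $d(X)$ for the right quantum dimension, which is non-zero for $X$ simple, and $S_{X,Y}$ for the right quantum trace of $c_{Y,X}c_{X,Y}$. The matrix $S$, indexed by $\Irr(\cC)$, is symmetric. For $X$ simple,
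\[
  \chi_X(Y):=S_{X,Y}/d(X)
\]
is a character of the Grothendieck ring $\Gr(\cC)$, and $\chi_X=d$ if and only if $X$ lies in the symmetric center \cite[Propositions 2.4, 2.5]{Lac}. In particular, the entries of $S$ are algebraic integers. Multiplication by $[Y^*]$ is adjoint to multiplication by $[Y]$. Hence every character satisfies $\chi(Y^*)=\overline{\chi(Y)}$, and distinct characters are orthogonal as functions on $\Irr(\cC)$.

A \emph{grading character} is a tensor automorphism of the identity functor, that is, a map $\kappa\colon\Irr(\cC)\to\CC^\times$ with $\kappa(Z)=\kappa(X)\kappa(Y)$ whenever the multiplicity $N_{X,Y}^Z$ of $Z$ in $X\otimes Y$ is non-zero. It has finite order. Multiplying the pivotal structure by $\kappa$ multiplies $d(X)$ and $\theta_X$ by $\kappa(X)$, and $S_{X,Y}$ by $\kappa(X)\kappa(Y)$. The \emph{slope}
\begin{equation}\label{eq:slope}
  \slope(X):=d(X)/d(X^*)=\theta_X/\theta_{X^*}
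\end{equation}
is a grading character, trivial exactly when $\cC$ is spherical; see \cite[Proposition 2.8 and proof of Proposition 2.13]{Lac}.

Let $a$ be invertible, and abbreviate $a\otimes X$ to $aX$. For $X$ simple, $c_{X,a}c_{a,X}$ is a scalar $b(a,X)$, multiplicative in each variable, and
\begin{equation}\label{eq:inv}
  S_{aX,Y}=d(a)\,b(a,Y)\,S_{X,Y},\qquad \theta_{aX}=\theta_a\,b(a,X)\,\theta_X .
\end{equation}
If $a$ lies in the symmetric center, then $c_{a,a}$ is a sign $\delta(a)$, multiplicative in $a$, and $d(a)=\delta(a)\theta_a$.

\subsection{Reduction of the symmetric center}

We denote by $N$ the order of $\theta$, and by $m$ the order of its restriction to the symmetric center. That $N$ is finite will be seen in the proof of Theorem \ref{thm:main}.

\begin{definition}
  The category $\cC$ is \emph{admissible} if the simple objects of its symmetric center are invertible, and if the group $A$ that they form acts freely on $\Irr(\cC)$.
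\end{definition}

By Deligne's theorem, the symmetric center of $\cC$ is $\Rep(G,z)$, where $G$ is a finite group and $z$ is central with $z^2=1$ \cite[Section 9.9]{EGNO}. On it, $\theta$ is a tensor automorphism of the identity, so it is the action of a central element $g\in G$ of order $m$. Put $H=\langle z,g\rangle$. The subcategory $\Rep(G/H)$ is Tannakian and has trivial twist. Let $\cC^{\mathrm{red}}$ be the corresponding de-equivariantization, that is, the braided fusion category of modules in $\cC$ over the algebra $B$ of functions on $G/H$. For a module $M$ we have $\theta_{B\otimes M}=\mathrm{id}_B\otimes\theta_M$, so $\theta_M$ is $B$-linear. Thus $\cC^{\mathrm{red}}$ inherits a twist, and hence a pivotal structure.

\begin{lemma}
  The category $\cC^{\mathrm{red}}$ is admissible and has the same invariants $N$ and $m$ as $\cC$. If $\cC$ is nondegenerate or slightly degenerate, then $\cC^{\mathrm{red}}=\cC$.
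\end{lemma}

\begin{proof}
  De-equivariantization commutes with centralizers \cite[Proposition 4.30]{DGNO}, so the symmetric center of $\cC^{\mathrm{red}}$ is $\Rep(H,z)$. Its simple objects are the characters $a$ of the abelian group $H$, with $\delta(a)=a(z)$ and $\theta_a=a(g)$. In particular $m$ is unchanged. If $aX\simeq X$ with $X$ simple, then $d(a)=\theta_a=1$, so $a(z)=a(g)=1$ and $a=\one$. Every simple module is a summand of some $B\otimes X$ with $X$ simple, on which the twist is the scalar $\theta_X$. So $N$ is unchanged. In the last assertion, $H=G$.
\end{proof}

\subsection{The Verlinde formula}

For $\cC$ admissible, choose a set $J\ni\one$ of representatives of the $A$-orbits on $\Irr(\cC)$, and put
\[
  \bS=(S_{X,Y})_{X,Y\in J},\qquad \bT=\diag(\theta_X^{-1})_{X\in J},\qquad
  D=\sum_{X\in J}|d(X)|^2=\frac{\dim(\cC)}{|A|}.
\]
For arbitrary $\cC$, the symbols $A,J,\bS,\bT,D$ refer to $\cC^{\mathrm{red}}$. By \eqref{eq:inv}, $N$ is the least common multiple of $m$ and of the order of $\bT$.

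\begin{proposition}\label{prop:verlinde}
  Let $\cC$ be admissible. Then $\bS\overline{\bS}=D\Id$, and for $X,Y,Z\in J$,
  \[
    \frac1D\sum_{W\in J}\frac{\bS_{X,W}\bS_{Y,W}\overline{\bS_{Z,W}}}{\bS_{\one,W}}
    =\sum_{a\in A}d(a)N_{X,Y}^{aZ}\ \in\ \ZZ[\zeta_m].
  \]
\end{proposition}

\begin{proof}
  We have
  \[
    S_{X,W}\overline{S_{Y,W}}=|d(W)|^2\chi_W(X\otimes Y^*)
    =\sum_{U\in\Irr(\cC)}N_{X,Y^*}^U\,d(U)\,\chi_U(W)\overline{d(W)}.
  \]
  Sum over $W\in\Irr(\cC)$. By orthogonality only the terms with $U\in A$ remain, and we get $\dim(\cC)\sum_{a}d(a)N_{X,Y^*}^a$. For $X,Y\in J$ this is $\dim(\cC)$ if $X=Y$ and $0$ otherwise, because $A$ acts freely. The summand depends only on the orbit of $W$, so $\bS\overline{\bS}=D\Id$. Next, $\chi_W(a)=d(a)$ gives
  \[
    \frac{\bS_{X,W}\bS_{Y,W}}{\bS_{\one,W}}=\sum_{Z\in J}\Bigl(\sum_{a\in A}d(a)N_{X,Y}^{aZ}\Bigr)\bS_{Z,W},
  \]
  and the formula follows by inverting $\bS$. Finally, $d(a)=\pm\theta_a\in\ZZ[\zeta_m]$.
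\end{proof}

\section{The congruence representation}
\label{sec:cong}

\subsection{The group $\Gamma^1(m)$}

In $SL_2(\ZZ)$, put
\[
  \fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
  \fu=\begin{pmatrix}1&0\\1&1\end{pmatrix}=\ft\fs\ft=\fs\ft^{-1}\fs^{-1}=\fs^{-1}\ft^{-1}\fs .
\]
Let $\Gamma(n)$ be the kernel of reduction modulo $n$, and $\Gamma^1(m)$ the group of matrices congruent to a power of $\fu$ modulo $m$. Thus $\Gamma^1(1)=SL_2(\ZZ)$. For $l\in(\ZZ/n\ZZ)^\times$, let $\gamma\mapsto\gamma^{(l)}$ be conjugation by $\diag(l,1)$ on $SL_2(\ZZ/n\ZZ)$. It sends $\ft$ to $\ft^l$ and $\fu$ to $\fu^{1/l}$, and it preserves the image of $\Gamma^1(m)$ when $m\mid n$.

\begin{definition}
  A linear or projective matrix representation $\rho$ of $\Gamma^1(m)$ is a \emph{congruence representation} if $\Gamma(n)\subseteq\ker\rho$ for some $n\geq1$. The least such $n$ is its \emph{level}. It is \emph{Galois equivariant} if moreover
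  \[
    \sigma(\rho(\gamma))=\rho(\gamma^{(l)})
  \]
  for all $\gamma$ and all automorphisms $\sigma$ of $\CC$, where $\sigma(\zeta_n)=\zeta_n^l$.
\end{definition}

The last condition does not depend on the choice of $n$.

\begin{lemma}\label{lem:gen}
  If $m\mid n$, the image of $\Gamma^1(m)$ in $SL_2(\ZZ/n\ZZ)$ is generated by $\fu$ and $\ft^m$.
\end{lemma}

\begin{proof}
  Let $(x,y)$ be the first column of an element. Left multiplication by $\fu^j$ replaces it by $(x,y+jx)$, and left multiplication by $\ft^{mj}$ by $(x+mjy,y)$. By the Chinese remainder theorem, a first move makes $y$ a unit. As $x\equiv1\pmod m$, a second makes $x=1$, and a third makes $y=0$. What is left is a power of $\ft^m$.
\end{proof}

The next lemma is in the spirit of Wohlfahrt's theorem on levels \cite{Woh}, but it uses only one cusp.

\begin{lemma}\label{lem:level}
  Let $m\mid N$, and let $K$ be a normal subgroup of $\Gamma^1(m)$ containing $\ft^N$ and some $\Gamma(n)$. Then $\Gamma(2N)\subseteq K$. If $m$ is odd or $\fu^N\in K$, then $\Gamma(N)\subseteq K$.
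\end{lemma}

\begin{proof}
  We may assume $2N\mid n$. Let $p$ be a prime divisor of $n$, and let $p^e$ and $p^f$ be the $p$-parts of $n$ and $N$. Let $K_p$ be the intersection of $K/\Gamma(n)$ with the direct factor $SL_2(\ZZ/p^e\ZZ)$ of $SL_2(\ZZ/n\ZZ)$. The $p$-component of $\ft^N$ is a power of $\ft^N$, so $K_p$ contains $\ft^{p^f}$. It is normalized by $\fu$, and by the whole factor if $p\nmid m$. It therefore contains $\fu^{p^f}$ if $p\nmid m$, and likewise if $\fu^N\in K$. In particular, $K_p$ is the whole factor if $f=0$.

  Let $f\geq1$, and $q=p^j$ with $f\leq j<e$. Let $\Lambda_j$ be the additive group of those $x\in\mathfrak{sl}_2(\mathbb{F}_p)$ for which an element of $K_p$ is congruent to $\Id+qx$ modulo $pq$. We have
  \[
    \fu^i\ft^q\fu^{-i}=\Id+q\begin{pmatrix}-i&1\\-i^2&i\end{pmatrix}.
  \]
  For $p$ odd, the values $i=0,\pm1$ show that $\Lambda_j=\mathfrak{sl}_2(\mathbb{F}_p)$. For $p=2$, the values $i=0,1$ give a plane which contains neither $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ nor $\Id$. Hence $\Lambda_j=\mathfrak{sl}_2(\mathbb{F}_2)$ if $\fu^{2^f}\in K_2$. The same holds unconditionally if $j>f$, since then $4\mid q$ and
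  \[
    \fu^2\ft^{q/2}\fu^{-2}\ft^{-q/2}=\begin{pmatrix}1-q&q^2/2\\-2q&1+q+q^2\end{pmatrix}\equiv(1+q)\Id \pmod{2q}.
  \]
  If $\Lambda_j=\mathfrak{sl}_2(\mathbb{F}_p)$ for $j_0\leq j<e$, descending induction shows that $K_p$ contains all matrices congruent to $\Id$ modulo $p^{j_0}$. Both assertions follow by taking the product over $p$.
\end{proof}

\subsection{Passage to the Drinfeld center}

Let $\cM$ be the Drinfeld center of $\cC$, with the induced pivotal structure, and let $V=\CC\otimes\Gr(\cM)$, with orthonormal basis $\Irr(\cM)$. We write $s$ for the $S$-matrix of $\cM$ divided by $\dim(\cC)$, and $t$ for the diagonal matrix of the inverse twist of $\cM$.

\begin{theorem}[{\cite[Theorem 6.7]{NS}, \cite[Theorem II]{DLN}}]\label{thm:NS}
  If $\cC$ is spherical, then $\cM$ is modular, and $\fs\mapsto s$, $\ft\mapsto t$ define a unitary linear representation $R$ of $SL_2(\ZZ)$ on $V$. It is a Galois equivariant congruence representation.
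\end{theorem}

Our matrices are the complex conjugates of those in the references. There, equivariance appears as $\sigma(s)=t^lst^{1/l}st^l$, and indeed $\ft^l\fs\ft^{1/l}\fs\ft^l=\fs^{(l)}$.

Denote by $X\mapsto X^+$ and $Y\mapsto Y^-$ the embeddings of $\cC$ and $\cC^{\mathrm{rev}}$ in $\cM$. Their images centralize each other. For $X$ and $Y$ simple, $X^+\simeq Y^-$ holds exactly when $X\simeq Y$ and $X$ lies in the symmetric center.

\begin{proposition}\label{prop:center}
  Suppose that $\cC$ is admissible and that $\slope=\kappa^2$ for a grading character $\kappa$. Let $\cM_0$ be the centralizer of $A$ in $\cM$.
  \begin{enumerate}
  \item The matrices $s$ and $t$ define a unitary, Galois equivariant congruence representation $R$ of $SL_2(\ZZ)$.
  \item The simple objects of $\cM_0$ are, without repetition, the $aX^+\otimes Y^-$ with $a\in A$ and $X,Y\in J$.
  \item The span $V_A$ of the vectors $v_{X,Y}=\sum_{a\in A}\delta(a)[aX^+\otimes Y^-]$, for $X,Y\in J$, is stable under $R(\fu)$ and $R(\ft^m)$. In this basis these operators have matrices $\bT\bS\bT\otimes B_1$ and $\bT^m\otimes B_2$, with $B_1,B_2\in GL_J(\CC)$.
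  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Dividing the pivotal structure of $\cC$ by $\kappa$ gives a spherical structure. We mark with a prime the data that it induces on $\cM$. Let $h\in\cM$ be the object $\one$ with half-braiding $\kappa$. Then $d'(h)=\theta'_h=b(h,h)=1$, and the two pivotal structures of $\cM$ differ by $b(h,-)$. By \eqref{eq:inv},
  \[
    S_{U,W}=b(h,U)b(h,W)S'_{U,W}=S'_{hU,hW},\qquad \theta_U=b(h,U)\theta'_U=\theta'_{hU}.
  \]
  So $(s,t)$ is conjugate to $(s',t')$ by a permutation matrix, and Theorem \ref{thm:NS} applies.

  (2) For simple $X,Y,X_1,Y_1$, the space
  \[
    \Hom(X^+\otimes Y^-,X_1^+\otimes Y_1^-)\simeq\Hom\bigl((X_1^*\otimes X)^+,(Y_1\otimes Y^*)^-\bigr)
  \]
  has dimension $\#\{a\in A\mid X\simeq aX_1,\ Y_1\simeq aY\}$. As $A$ acts freely, the listed objects are simple and pairwise non-isomorphic. They lie in $\cM_0$, and their squared norms add up to $|A|D^2=\dim(\cM)/|A|$. This is $\dim(\cM_0)$ by \cite[Theorem 3.10]{DGNO}, so the list is complete.

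  (3) From \eqref{eq:inv} and $d(a)=\delta(a)\theta_a$, we obtain
  \[
    (tst)_{W,aU}=\delta(a)\,b(a,W)\,(tst)_{W,U}\qquad (U\in\Irr(\cM_0),\ W\in\Irr(\cM)).
  \]
  Take $U=X^+\otimes Y^-$. The coefficient of $[W]$ in $tst\,v_{X,Y}$ is $\sum_ab(a,W)(tst)_{W,U}$. This is $0$ if $W\notin\cM_0$ and $|A|(tst)_{W,U}$ otherwise. By symmetry of $tst$, it is multiplied by $\delta(a)$ when $W$ is replaced by $aW$. Hence $V_A$ is stable under $R(\fu)=tst$, with matrix entries $|A|(tst)_{X_1^+\otimes Y_1^-,X^+\otimes Y^-}$. Since the two copies of $\cC$ centralize each other,
  \[
    S_{X_1^+\otimes Y_1^-,X^+\otimes Y^-}=S_{X_1,X}\,S_{Y_1^-,Y^-},\qquad
    \theta_{aX^+\otimes Y^-}=\theta_a\theta_X\theta_{Y^-}.
  \]
  This gives the first matrix, and also the second because $\theta_a^m=1$.
\end{proof}

\subsection{The representation and its level}

\begin{theorem}\label{thm:main}
  Let $\cC$ be any braided pivotal fusion category. There is a unique congruence representation $\rho\colon\Gamma^1(m)\to PGL_J(\CC)$ such that
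  \[
    \rho(\ft\fs\ft)=\bT\bS\bT\qquad\text{and}\qquad\rho(\ft^m)=\bT^m .
  \]
  It is Galois equivariant. Its level $\ell$ is $2N$ if $m$ is even and some entry of $\bS$ is not in $\QQ(\zeta_N)$, and it is $N$ in all other cases. The entries of $\bS$ lie in $\ZZ[\zeta_\ell]$.
\end{theorem}

\begin{proof}
  Uniqueness follows from Lemma \ref{lem:gen}. For existence we replace $\cC$ by $\cC^{\mathrm{red}}$, and then adjoin a square root of the slope as follows. Let $r$ be the order of $\slope$, and give $\Ve_{\mu_{2r}}$ the trivial braiding and twist. The objects $X\boxtimes\xi$ with $\xi^2=\slope(X)$ span a fusion subcategory $\cC_1$ of $\cC\boxtimes\Ve_{\mu_{2r}}$. Its slope is the square of the grading character $X\boxtimes\xi\mapsto\xi$. The simple objects of its symmetric center are those of the form $a\boxtimes\xi$ with $a\in A$. They act freely, and a lift of $J$ represents their orbits. So $\cC_1$ is admissible, with the same $\bS$, $\bT$, $N$ and $m$. We may thus assume that Proposition \ref{prop:center} applies to $\cC$.

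  Let $R$ be trivial on $\Gamma(n)$. Then $t^n=\Id$, so $N$ is finite and $m\mid N\mid n$. By Lemma \ref{lem:gen}, every $\gamma\in\Gamma^1(m)$ preserves $V_A$ and acts on it by a tensor product of two invertible matrices. The first factor is well defined up to a scalar, and we call its class $\rho(\gamma)$. Then $\rho$ is a congruence representation with the required values. It is Galois equivariant because $R$ is and because the $v_{X,Y}$ have rational coordinates.

  We have $\ft^\ell\in\ker\rho$, so $m\mid\ell$ and $\bT^\ell$ is scalar. As $\theta_\one=1$, it follows that $N\mid\ell$. By Lemma \ref{lem:level}, $\ell\in\{N,2N\}$, and $\ell=N$ if $m$ is odd. An automorphism fixing $\zeta_\ell$ fixes the class of $\bT\bS\bT$. It fixes the matrix itself, whose $(\one,\one)$ entry is $1$. So the algebraic integers $\bS_{X,Y}$ lie in $\ZZ[\zeta_\ell]$. In particular $\ell=2N$ if one of them is not in $\QQ(\zeta_N)$.

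  Finally, let $m$ be even and let $\bS$ be defined over $\QQ(\zeta_N)$. Then $N$ is even and $(1+N)^2\equiv1\pmod{2N}$. An automorphism $\sigma$ with $\sigma(\zeta_{2N})=\zeta_{2N}^{1+N}$ fixes $\bT\bS\bT$, so that $\rho(\fu)=\rho(\fu^{1+N})$. Thus $\fu^N\in\ker\rho$, and $\ell=N$ by Lemma \ref{lem:level}.
\end{proof}

\begin{corollary}\label{cor:m1}
  Suppose that the twist is trivial on the symmetric center of $\cC$. Then $(\lambda\bS,\bT^{-1})$ is a $\ZZ$-modular datum for some scalar $\lambda$. The projective representation $\fs\mapsto\bS$, $\ft\mapsto\bT$ of $SL_2(\ZZ)$ has level exactly $N$, and $\bS$ has entries in $\ZZ[\zeta_N]$. If $\sigma(\zeta_N)=\zeta_N^l$, there is a permutation $\pi$ of $J$ with
  \[
    \sigma\circ\chi_X=\chi_{\pi(X)}\qquad\text{and}\qquad\theta_{\pi(X)}=\theta_{\pi(\one)}\,\theta_X^{\,l^2}.
  \]
\end{corollary}

\begin{proof}
  Here $m=1$, so $\rho(\ft)=\bT$ and $\rho(\fs)=\bS$. We can rescale these matrices so that the defining relations $\fs^4=1$ and $(\fs\ft)^3=\fs^2$ of $SL_2(\ZZ)$ hold exactly. The factor $\lambda$ of $\bS$ then has modulus $D^{-1/2}$. As $\fs^2$ is central and $(\fs\ft^{-1})^3=1$, Proposition \ref{prop:verlinde} shows that we have a $\ZZ$-modular datum.

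  The $\chi_X$ with $X\in J$ are all the characters of $\Gr(\cC^{\mathrm{red}})$ that take the value $d(a)=\pm1$ at each $a\in A$. So $\sigma$ permutes them, which defines $\pi$. The matrix $\sigma(\bS)\bS^{-1}$ is then monomial, with non-zero entries in the positions $(X,\pi(X))$. Its class is $\rho(\diag(l,l^{-1}))$, so it conjugates $\bT$ to a multiple of $\bT^{l^2}$.
\end{proof}

\begin{remark}
  These properties are not formal. For every root of unity $\omega$, the matrices
  \[
    \frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\\sqrt2&-\sqrt2&0\end{pmatrix}
    \qquad\text{and}\qquad \diag(1,-1,\omega)
  \]
  form an $\NN$-modular datum. By Corollary \ref{cor:m1}, it comes from no category with $m=1$ unless $8$ divides the order of $\omega$.
\end{remark}

\begin{example}
  If $m=2$, then $\gamma\mapsto\bT\rho(\ft^{-1}\gamma\ft)\bT^{-1}$ is the representation $\fs\mapsto\bS$, $\ft^2\mapsto\bT^2$ of the theta group studied in \cite{BRWZ}, so Theorem \ref{thm:main} gives its level. Take the even part of the unitary Verlinde category of $\mathfrak{sl}_2$ at level $4k+2$, with $k\geq1$. Its twists are $\zeta_{2k+2}^{\,j(j+1)/2}$, so $N=2k+2$. The dimension $d(V_2)=1+\zeta_{2N}+\zeta_{2N}^{-1}$ is not fixed by $\zeta_{2N}\mapsto-\zeta_{2N}$. The level is therefore $4(k+1)$, as conjectured in \cite[Section 4]{BRWZ}.
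\end{example}

\begin{example}
  For each $m\geq2$, there is a category for which $\rho$ does not extend to $SL_2(\ZZ)$. Since $\fu$ is conjugate to $\ft^{-1}$ in $SL_2(\ZZ)$, it suffices that exactly one of $\fu^m$ and $\ft^m$ lie in $\ker\rho$. Let $\mathcal{P}(n,q,\kappa)$ be the pointed category on $\ZZ/n\ZZ$ with quadratic form $q$ and dimension $\kappa$. Its twist is $q\kappa$.

  For $m$ even, take $\mathcal{P}(2m,\zeta_{2m}^{x^2},\zeta_{2m}^x)\boxtimes\mathcal{P}(m,1,\zeta_m^x)$. Here $N=m$, and the dimension $\zeta_{2m}$ is not in $\QQ(\zeta_m)$. So the level is $2N$. Thus $\ft^m\in\ker\rho$, while $\fu^m\notin\ker\rho$ by Lemma \ref{lem:level}.

  For $m$ odd, take $\mathcal{P}(m^2,\zeta_m^{x^2},\zeta_{m^2}^x)$ and $J=\{0,\dots,m-1\}$. Then $\bT^m$ is not scalar. But $\bT\bS\bT=(\zeta_m^{-(x-y)^2})$ is the same matrix as for the modular category $\mathcal{P}(m,\zeta_m^{x^2},1)$, so its $m$-th power is scalar.
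\end{example}

\section{Signs of the Verlinde numbers}
\label{sec:signs}

If $m=1$, then $\cC^{\mathrm{red}}$ is either nondegenerate, and the Verlinde numbers are non-negative, or slightly degenerate with $A=\{\one,\e\}$, $\theta_\e=1$ and $d(\e)=-1$. In the second case the Verlinde numbers are $N_{X,Y}^Z-N_{X,Y}^{\e Z}$, and changing $J$ conjugates $\bS$ by a diagonal matrix of signs.

A slightly degenerate category is \emph{split} if it has a grading character $\eta$ with values $\pm1$ and $\eta(\e)=-1$. Equivalently, it is of the form $\cC_0\boxtimes\sVect$ with $\cC_0$ nondegenerate. The choice $J=\Irr(\cC_0)$ then gives an $\NN$-modular datum.

\subsection{A vanishing indicator}
\label{sec:indicator}

\hyp{In this subsection, $\cC$ is spherical and slightly degenerate, with $d(\e)=-1$.}

We use Proposition \ref{prop:center} with $\kappa=1$. Let $I_0=\Irr(\cM_0)$ and $I_1=\Irr(\cM)\setminus I_0$. Tensoring by $\e$ preserves both sets, and has no fixed point since it changes the sign of $d$. By \eqref{eq:inv},
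\begin{equation}\label{eq:sign}
  s_{W,\e U}=-s_{W,U}\quad(W\in I_0),\qquad s_{W,\e U}=s_{W,U}\quad(W\in I_1).
\end{equation}
The space $V_A$ is spanned by the $[Z]-[\e Z]$ with $Z\in I_0$, and is stable under $SL_2(\ZZ)$.

For $Y\in\Irr(\cM)$, let $L_Y$ be multiplication by $[Y]$ on $V$, and $\Delta_Y=\diag(\chi_W(Y))_W=sL_Ys^{-1}$. The matrix $R(\fu)=tst=s^{-1}t^{-1}s$ is symmetric and commutes with $L_\e$. Hence, for all $k$,
\begin{equation}\label{eq:sym}
  R(\fu^k)_{Z,W}=R(\fu^k)_{W,Z},\qquad R(\fu^k)_{\e Z,W}=R(\fu^k)_{Z,\e W}.
\end{equation}

We need the formula of Ng and Schauenburg for the generalized Frobenius--Schur indicators $\nu_{k,1}$ of a modular category. In matrix form it reads as follows.

\begin{theorem}[{\cite[Sections 2 and 5]{NS}}]\label{thm:ind}
  Let $k\geq1$ and $Y,Z,Z'\in\Irr(\cM)$. The number
  \[
    \bigl(R(\fu^k)\Delta_YR(\fu^{-k})\bigr)_{Z,Z'}
    =\sum_{U,U'}s_{Z,U}\,\overline{s_{Z',U'}}\,\Bigl(\frac{\theta_U}{\theta_{U'}}\Bigr)^kN_{Y,U'}^U
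  \]
  is the trace of an automorphism of finite order of $\Hom(Z',Y^{\otimes k}\otimes Z)$. In particular it is a cyclotomic integer.
\end{theorem}

Up to diagonal factors, the matrix $P=R(\fu^2)$ is the one introduced by Pradisi, Sagnotti and Stanev \cite{PSS}. Its relation to the Galois action, for $T$ of odd order, was exploited by Gannon \cite{Gan}. The sign of $d(\e)$ imposes the following constraint on it.

\begin{lemma}\label{lem:vanish}
  For every $W\in\Irr(\cM)$, we have $P_{\one,W}P_{\e,W}=0$.
\end{lemma}

\begin{proof}
  If $Y$ is simple, then $\Hom(\e,Y\otimes Y)=0$. Otherwise $Y^*\simeq\e Y$, and $d(Y)=d(Y^*)=-d(Y)$. As $P$ is unitary, Theorem \ref{thm:ind} gives $\sum_WP_{\one,W}\overline{P_{\e,W}}\,\chi_W(Y)=0$ for every $Y$. The characters $\chi_W$ of $\Gr(\cM)$ are linearly independent, so every coefficient vanishes.
\end{proof}

\subsection{The splitting theorem}

\begin{theorem}\label{thm:odd}
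  A slightly degenerate braided pivotal fusion category whose twist has odd order is split.
\end{theorem}

\begin{proof}
  Let $\theta^N=1$ with $N$ odd. By \eqref{eq:slope}, $\slope^N=1$. Multiplying the pivotal structure by $\slope^{(N-1)/2}$ makes it spherical and preserves the relation $\theta^N=1$. As $\theta_\e=\pm1$, we have $\theta_\e=1$ and $d(\e)=-1$. We are thus in the setting of \S\ref{sec:indicator}. By Proposition \ref{prop:center}(2), $\theta^N=1$ on $\cM_0$. So $\ft^N$ acts trivially on $V_A$, and so does its conjugate $\fu^{-N}$.

  \emph{Step 1: a distinguished set of representatives.} Let $R$ be trivial on $\Gamma(n)$, and write $n=2^en'$ with $n'$ odd, so that $N\mid n'$. Choose $l$ with $l\equiv1\pmod{2^e}$ and $l\equiv2\pmod{n'}$, and then $k\geq1$ with $kl\equiv2\pmod n$. By equivariance, $Q=R(\fu^k)$ is a Galois conjugate of $P$. So Lemma \ref{lem:vanish} gives
  \begin{equation}\label{eq:Q1}
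    Q_{\one,W}Q_{\e,W}=0\qquad(W\in\Irr(\cM)).
  \end{equation}
  Moreover $k\equiv1\pmod N$, so $Q$ agrees with $tst$ on $V_A$. By \eqref{eq:sign} and \eqref{eq:sym}, for $Z\in I_0$,
  \begin{equation}\label{eq:Q2}
    Q_{Z,W}-Q_{\e Z,W}=
    \begin{cases}2\,\theta_Z^{-1}\theta_W^{-1}s_{Z,W}&\text{if }W\in I_0,\\0&\text{if }W\in I_1.\end{cases}
  \end{equation}
  Take $Z=\one$, and recall that $s_{\one,W}\neq0$ and $Q_{\e,W}=Q_{\one,\e W}$. Together with \eqref{eq:Q1}, this shows that
  \[
    I:=\{W\mid Q_{\one,W}\neq0\}
  \]
  is a set of representatives of the $A$-orbits on $I_0$, and that $Q_{\one,W}=2\theta_W^{-1}s_{\one,W}$ for $W\in I$. Define $\eta\colon I_0\to\{\pm1\}$ to be $1$ on $I$ and $-1$ on $\e I$.

  \emph{Step 2: integrality.} Fix $Z\in I_0$. The numbers $s_{\one,W}$ are real, so Step 1 gives
  \begin{align*}
    (Q\Delta_YQ^{-1})_{Z,\one}-(Q\Delta_YQ^{-1})_{\e Z,\one}
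    &=\sum_{W\in I}(Q_{Z,W}-Q_{\e Z,W})\,\frac{s_{W,Y}}{s_{\one,W}}\,\overline{Q_{\one,W}}\\
    &=4\,\theta_Z^{-1}\sum_{W\in I}s_{Z,W}s_{W,Y}.
  \end{align*}
  By Theorem \ref{thm:ind}, the numbers $x_Y:=4\sum_{W\in I}s_{Z,W}s_{W,Y}$ are cyclotomic integers. By \eqref{eq:sign}, $x_{\e Y}=-x_Y$.

  \emph{Step 3: the norm.} Consider the vector
  \[
    v=\sum_{W\in I_0}\eta(W)s_{Z,W}[W]=\sum_{W\in I}s_{Z,W}\bigl([W]+[\e W]\bigr).
  \]
  By \eqref{eq:sign}, $sv=\frac12\sum_{Y\in I_1}x_Y[Y]$. Also $s([Z]-[\e Z])=2\sum_{W\in I_0}s_{Z,W}[W]$, whence $\|v\|^2=\frac12$. As $s$ is unitary,
  \[
    \sum_{Y\in I_1/A}|x_Y|^2=1.
  \]
  A non-zero term is a totally positive algebraic integer. The product of its conjugates is at least $1$, and hence so is their mean. Averaging the equality over the Galois group shows that exactly one term is non-zero. Thus $sv=\frac12x_Y([Y]-[\e Y])$ for some $Y\in I_1$. Applying $s^{-1}=\overline{s}$, we get $\eta(W)s_{Z,W}=x_Y\overline{s_{Y,W}}$ for $W\in I_0$. Dividing by the case $W=\one$ gives
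  \[
    \eta(\one)\eta(W)\chi_Z(W)=\overline{\chi_Y(W)}\qquad(W\in I_0).
  \]

  \emph{Step 4: conclusion.} Replace $I$ by $\e I$ and $\eta$ by $-\eta$ if necessary, so that $\eta(\one)=1$. We have shown that, for every $Z\in I_0$, both $\chi_Z$ and $\eta\chi_Z$ are characters of $\Gr(\cM_0)$. Evaluate them on $X\otimes X'$, with $X,X'\in I$, and subtract. This yields
  \[
    \sum_{U\in I}N_{X,X'}^{\e U}\,s_{Z,U}=0\qquad(Z\in I).
  \]
  The matrix $(2s_{Z,U})_{Z,U\in I}$ is the matrix of $s$ on $V_A$, so it is invertible. Hence every constituent of $X\otimes X'$ lies in $I$. This means that $\eta$ is a grading character of $\cM_0$. Its restriction to $\cC$ splits $\cC$.
\end{proof}

\begin{proposition}\label{prop:two}
  A slightly degenerate braided pivotal fusion category with $d(\e)=-1$ and $N=2$ is split.
\end{proposition}

\begin{proof}
  By Corollary \ref{cor:m1} the dimensions are rational, so $d(X^*)=\overline{d(X)}=d(X)$ and $\cC$ is spherical. As above, $P=R(\fu^2)$ is the identity on $V_A$. Hence $P_{\one,W}=P_{\e,W}$ for $W\notin A$, and both vanish by Lemma \ref{lem:vanish}. The same lemma gives $P_{\one,\one}P_{\one,\e}=0$. So row $\one$ of the unitary matrix $P$ has a single non-zero entry, in column $\one$ or $\e$, and $(P\Delta_YP^{-1})_{\one,\one}=\pm d(Y)$.

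  The space $\Hom(\one,Y\otimes Y)$ has dimension at most $1$, so Theorem \ref{thm:ind} gives $d(Y)=\pm1$ for all $Y\in\Irr(\cM)$. Now $\FPdim=\chi_W$ for some $W$, whence
  \[
    \FPdim(\cM)=\dim(\cM)/d(W)^2=|\Irr(\cM)|.
  \]
  Thus $\cM$ and $\cC$ are pointed. A pointed slightly degenerate category is split \cite[Proposition 2.6(ii)]{ENO}.
\end{proof}

\subsection{The question of Brugui\`eres}

For the other even values of $N$, we shall see in Section \ref{sec:BR} that non-split categories exist. We do not know whether spherical ones do. The next statement locates the difficulty. Li and Ruan \cite{LR} proved a related equivalence for pivotal structures.

\begin{proposition}
  The following are equivalent:
  \begin{enumerate}
  \item every spherical slightly degenerate category with $d(\e)=-1$ is split;
  \item every braided fusion category over $\CC$ has a spherical structure.
  \end{enumerate}
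\end{proposition}

\begin{proof}
  Let $\cV$ be the unitary Verlinde category of $\mathfrak{sl}_2$ at level $6$. Its invertible object $V_6$ has dimension $1$ and self-braiding $-1$, and centralizes the even part $\cV_0$. As $V_2$ generates $\cV_0$ and occurs in $V_2\otimes V_2$, every grading character of $\cV_0$ is trivial.

  Assume (2), and let $\cC$ be as in (1). The de-equivariantization of $\cC\boxtimes\cV_0$ by the Tannakian subcategory generated by $\e\boxtimes V_6$ is braided. It contains $\cC$ and $\cV_0$, with $\e\simeq V_6$. A spherical structure on it restricts to the unique one on $\cV_0$, so it gives $\e$ dimension $1$. Its ratio to the given structure on $\cC$ is a grading character which splits $\cC$.

  Assume (1), and let $\cB$ be a braided fusion category. Its sphericalization $\widetilde{\cB}$ is braided and spherical \cite[Section 7.21]{EGNO}. Each simple object of $\cB$ has two lifts to $\widetilde{\cB}$, exchanged by an invertible object $\iota$ of the symmetric center with $\delta(\iota)=1$ and $d(\iota)=-1$. In the modular category $\mathcal{Z}(\widetilde{\cB})\boxtimes\cV$, let $\cC$ be the centralizer of $\e:=\iota\boxtimes V_6$. By the double centralizer theorem \cite[Theorem 3.10]{DGNO}, $\cC$ is as in (1), and it contains $\widetilde{\cB}\boxtimes\cV_0$. A splitting character $\eta$ has $\eta(V_6)=1$, so $\eta(\iota)=-1$. The spherical subcategory of $\widetilde{\cB}$ on which $\eta=1$ is then equivalent to $\cB$.
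\end{proof}

To our knowledge (2) is open. Its analogue without a braiding is false \cite{LZ}.

\section{An application to the category of Bonnaf\'e and Rouquier}
\label{sec:BR}

Let $N\geq3$. Starting from the double of the Taft algebra used in \cite{BR}, Lacabanne constructs a slightly degenerate braided pivotal fusion category $\mathcal{D}$ with the following properties \cite[Section 5]{Lac}. Its simple objects are the $M_{j,p}$ with $1\leq j<N$ and $p\in\ZZ/N\ZZ$. Their twists are $\zeta_N^{\,p(j+p)}$. The object $\e=M_{N-1,1}$ has dimension $-1$. Finally,
\begin{equation}\label{eq:BR}
  M_{2,0}\otimes M_{j,p}\simeq M_{j+1,p}\oplus M_{j-1,p+1},\qquad \e M_{j,p}\simeq M_{N-j,j+p},
\end{equation}
where $M_{0,p}=M_{N,p}=0$. Its $\ZZ$-modular datum is the one attached by Malle to the cyclic group of order $N$.

\begin{proposition}\label{prop:BR}
  The twist of $\mathcal{D}$ has order $N$, and its representation $\rho$ has level $N$. If $N$ is even, then some Verlinde number is negative for every choice of $J$.
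\end{proposition}

\begin{proof}
  The twists of $M_{1,1}$ and $M_{2,1}$ are $\zeta_N^2$ and $\zeta_N^3$, so the first assertion follows from Corollary \ref{cor:m1}.

  For the second, we adapt the proof in \cite[Proposition 5.4]{Lac} that $\mathcal{D}$ is not split. Suppose that all Verlinde numbers are non-negative, and let $\eta$ be $1$ on $J$ and $-1$ on $\e J$. In the first formula of \eqref{eq:BR}, the constituents lie in distinct $A$-orbits, so they cannot cancel in a Verlinde number. Therefore $\eta$ takes the value $\eta(M_{2,0})\eta(M_{j,p})$ on each of them. This gives $\eta(M_{1,1})=\eta(M_{2,0})^2=1$, and then
  \[
    \eta(\e)=\eta(M_{N-1,1})=\eta(M_{2,0})^{N-2}\,\eta(M_{1,1})=1,
  \]
  which is absurd.
\end{proof}

\begin{theorem}\label{thm:sharp}
  For a positive integer $N$, the following are equivalent:
  \begin{enumerate}
  \item $N$ is odd or $N=2$;
  \item every slightly degenerate braided pivotal fusion category with $d(\e)=-1$ and twist of order $N$ is split;
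  \item for every braided pivotal fusion category whose twist has order $N$ and is trivial on the symmetric center, the $\ZZ$-modular datum of Corollary \ref{cor:m1} is an $\NN$-modular datum for some choice of $J$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem \ref{thm:odd} and Proposition \ref{prop:two} show that (1) implies (2). In (3), the category $\cC^{\mathrm{red}}$ is nondegenerate or is as in (2), so (2) implies (3). Proposition \ref{prop:BR} shows that (3) fails for every even $N\geq4$.
\end{proof}

\end{document}
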